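\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par{\bf Proof}\par\nopagebreak}{ $\Box$\par\medskip}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{$\tmf\wedge\tmf$ as a wedge of indecomposable spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the prime $2$ the spectrum $\tmf\wedge\tmf$ is the wedge of $\tmf$, one further indecomposable spectrum and mod $2$ Eilenberg--Mac Lane spectra. In particular, unlike $bu\wedge bo$ and $bo\wedge bo$, it admits no splitting into finite modules. The proof attaches a triangular matrix to each self-map of $\tmf\wedge\tmf$ and shows that the diagonal entries after the first are all equal.
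\end{abstract}

\section{Introduction}

Let $\tmf$ be the connective spectrum of topological modular forms \cite{DFHH}. Spectra and their smash products will be completed at $2$, and an Eilenberg--Mac Lane spectrum will mean a wedge of suspensions of $H\F_2$.

Calculations with connective K-theory rest on the splittings of $bu\wedge bo$ and $bo\wedge bo$ into finite modules (\cite{A}, \cite{Mah}, \cite{Mg}). They make the $bo$-resolution computable. They also underlie Snaith's description of the automorphisms of $bu\wedge bo$ by upper triangular matrices \cite{Sn}, and Barker and Snaith's determination of the matrix of $1\wedge\psi^3$ \cite{BS}. Similar splittings are known for connective K-theory at odd primes \cite{K}, for $bo\wedge\tmf$ \cite{Ba} and for $BP\langle2\rangle\wedge BP\langle2\rangle$ \cite{T}. To carry these methods over to the $\tmf$-resolution one needs to know how $\tmf\wedge\tmf$ decomposes.

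In homology there is the expected splitting, with summands $H_*(\Sigma^{8j}\tmf\wedge bo_j)$ for $j\geq0$, where $bo_j$ is a $bo$-Brown--Gitler spectrum. Davis, Mahowald and Rezk showed that it is not realised, because the pieces with $j=1$ and $j=2$ are attached (\cite{MR}, \cite{DM} Theorem 4.1). Behrens, Ormsby, Stapleton and Stojanoska reassembled parts of the pieces with $j\leq4$ into connective forms of $TMF_0(3)$ and $TMF_0(5)$ \cite{BOSS}. These results leave open whether some regrouping of the pieces gives a splitting into finite $\tmf$-modules.

Our main theorem, which is deduced in \S\ref{4.6} from Theorem \ref{4.4}, gives the complete decomposition.

\begin{theorem}\label{1.1}
There is an equivalence
\[ \tmf\wedge\tmf\simeq\tmf\vee M\vee L \]
in which $L$ is an Eilenberg--Mac Lane spectrum and the spectrum $M$ is indecomposable. In any wedge decomposition of $\tmf\wedge\tmf$, as a spectrum or as a $\tmf$-module, at most two summands fail to be Eilenberg--Mac Lane spectra.
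\end{theorem}

Thus all the pieces with $j\geq1$ are tied together. The attaching maps are invisible in homology and occur in arbitrarily high dimensions. Nor can $K(2)$-localisation alone explain the theorem, since $L_{K(2)}(\tmf\wedge\tmf)$ has infinitely many idempotents. We therefore use Morava K-theory together with its skeletal filtration. In \S2 we show, by means of vector bundles on the projective plane, that the relevant maps on the associated graded are triangular, with one scalar $\chi_j\in\F_2$ on the diagonal for each $j$. In \S3 we calculate the action of the quaternion group a little beyond the associated graded, and in \S4 we find that this action forces $\chi_j=\chi_{j+1}$ for every $j\geq1$.

In \S5 we deduce that $M$ is atomic and that no power $\tmf^{\wedge n}$ with $n\geq2$ is a wedge of finite $\tmf$-modules. We also obtain a congruence between the eigenvalues of any $\tmf$-module endomorphism of $\tmf\wedge\tmf$.

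\section{Mod $2$ homology of $\tmf\wedge\tmf$}

\begin{para}\label{2.1}
Let $A$ be the mod $2$ Steenrod algebra, $A(2)$ the subalgebra generated by $Sq^1,Sq^2,Sq^4$ and $\cE$ the exterior subalgebra on $Q_0,Q_1,Q_2$. In terms of the conjugates $\zeta_n$ of Milnor's generators we have \cite{Mat}
\[ H:=H_*(\tmf;\F_2)=\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\ldots], \]
with coaction $\zeta_n\mapsto\sum\zeta_i\otimes\zeta_{n-i}^{2^i}$. Give $\zeta_n$ {\em weight} $2^{n-1}$ and let $H[j]$ be the span of the monomials of weight $8j$. Then $H=\bigoplus_jH[j]$ is a decomposition into finite $A(2)$-modules, and $H[j]\cong H_*(\Sigma^{8j}bo_j)$ (\cite{BOSS} \S2.4).

Put $t_k=\zeta_k^2$ and $P=\F_2[t_1^4,t_2^2,t_3,t_4,\ldots]=\bigoplus P[j]$. The products of distinct $\zeta_n$ with $n\geq4$ are a basis of $H$ over $P$. The $Q_i$ are $P$-linear derivations with
\[ Q_i\zeta_{k+1}=t_{k-i}^{2^i}\qquad(k\geq3,\ 0\leq i\leq2). \]
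Hence the $Q_2$-homology of $H$ is
\[ G=\F_2[t_2^2,t_3,t_4,\ldots]/(t_2^4,t_3^4,t_4^4,\ldots)=\bigoplus_jG[j]. \]
More generally, extend scalars to an algebraic closure $\overline{\F}$ and let $v=(v_0,v_1,v_2)$ be a non-zero vector. Put $Q_v=\sum v_iQ_i$ and let $I_v\subset P$ be the ideal generated by
\[ r_k=Q_v\zeta_{k+1}=v_0t_k+v_1t_{k-1}^2+v_2t_{k-2}^4\qquad(k\geq3). \]
\end{para}

\begin{lemma}\label{2.2}
The $Q_v$-homology of $H$ is $P/I_v$. Its parts of weight $8j$ are the fibres of a vector bundle $\cB_j$ of rank $j+1$ on $\mathbb{P}^2$. An $\cE$-linear map $\phi:H[j]\to H[l]$ induces a bundle map $\cB_j\to\cB_l$.
\end{lemma}

\begin{pf}
The complex $(H,Q_v)$ is the Koszul complex of the $r_k$. If $i$ is least with $v_i\neq0$, then $r_k/v_i$ is $t_{k-i}^{2^i}$ plus a polynomial in earlier generators. So the $r_k$ form a regular sequence and the homology is $P/I_v$. In units of $8$, the generators of $P$ have weights $1,1,1,2,4,\ldots$ and the $r_k$ have weights $1,2,4,\ldots$. Therefore $P/I_v$ has Poincar\'e series $(1-z)^{-2}$. The quotient $\cB_j$ of $P[j]\otimes\mathcal{O}$ by the multiples of the $r_k$ has fibres of constant dimension $j+1$, so it is locally free.

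Let $\phi_0:P[j]\to P[l]$ be the restriction of $\phi$ followed by projection on the basis element $1$ of the $P$-module $H$. Since $\phi$ commutes with $Q_v$, the map $\phi_0$ carries $I_v\cap P[j]$ into $I_v$ for every $v$. It therefore defines a bundle map, whose fibre at $v$ is the map $\phi_v$ induced by $\phi$ on $Q_v$-homology.
\end{pf}

This passage from exterior modules to bundles is that of Bernstein, Gelfand and Gelfand \cite{BGG}. As usual, $\alpha(n)$ will denote the sum of the binary digits of $n$.

\begin{proposition}\label{2.3}
Let $\phi:H[j]\to H[l]$ be $\cE$-linear. If $l<j$ then $\phi_v=0$ for all $v$. If $l=j$ then $\phi_v$ is multiplication by an element of $\F_2$ which is independent of $v$.
\end{proposition}

\begin{pf}
Fix $\nu\in\overline{\F}$ and put
\[ x=t_1^4,\qquad y=t_2^2+\nu^2t_1^4,\qquad s_k=t_k+\nu t_{k-1}^2\quad(k\geq3). \]
These are polynomial generators of $P$. At the points $v=(1,\nu+u,u\nu^2)$, with $u\in\overline{\F}$, we have $r_3=s_3+uy$ and $r_k=s_k+us_{k-1}^2$ for $k>3$. Thus $P/I_v=\overline{\F}[x,y]$ and
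\[ s_k\equiv u^{2^{k-2}-1}y^{2^{k-3}}. \]
Put $\rho(n)=2n-\alpha(n)$, a strictly increasing function. A monomial of weight $8n$ in $y$ and the $s_k$ has at least $\alpha(n)$ factors, so it is congruent to $u^ey^n$ with $e\leq\rho(n)$. Equality holds for the product $s_{[n]}$ of distinct $s_k$ which has weight $8n$. Hence, for $n\leq j$,
\[ \phi_0(x^{j-n}y^n)\equiv\sum_mp_m(u)x^{l-m}y^m,\qquad
\phi_0(x^{j-n}s_{[n]})\equiv\sum_mq_m(u)x^{l-m}y^m \]
with polynomials $p_m,q_m$ such that $\deg q_m\leq\rho(m)$. As $\phi_0$ respects every $I_v$, we have $q_m=u^{\rho(n)}p_m$. So $p_m=0$ for $m<n$. In other words, $\phi_v$ preserves divisibility by each power of $y$.

Now let $v=(1,v_1,v_2)$ with $v_2\neq0$. This point has the form just considered whenever $\nu^3+v_1\nu^2+v_2=0$, and this cubic has three distinct roots. We obtain three pairwise independent linear forms $y_1,y_2,y_3$ in $\overline{\F}[t_1^4,t_2^2]$ such that $\phi_v$ preserves divisibility by the powers of each. Scale them so that $y_3=y_1+y_2$.

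The form $\phi_v(y_1^ny_2^{j-n})$ has degree $l$ and is divisible by $y_1^ny_2^{j-n}$. It is zero if $l<j$, and equals $c_ny_1^ny_2^{j-n}$ for a constant $c_n$ if $l=j$. In the second case the divisibility of $\phi_v(y_3y_1^ny_2^{j-n-1})$ by $y_3$ gives $c_n=c_{n+1}$.

Thus the bundle map is zero, or scalar, on a dense open set and therefore everywhere. The scalar is a regular function on $\mathbb{P}^2$, hence a constant. Taking $v=(0,0,1)$ shows that it lies in $\F_2$.
\end{pf}

Consequently an $\cE$-module endomorphism of $H$ acts on $G$ by a block triangular matrix. It carries $G[j]$ into $\bigoplus_{l\geq j}G[l]$, and its $j$-th diagonal block is a scalar, which we call $\chi_j$.

The next lemma will recognise Eilenberg--Mac Lane summands.

\begin{lemma}\label{2.4}
A graded $A(2)$-module summand $N$ of $H\otimes H$ whose $Q_2$-homology vanishes is free.
\end{lemma}

\begin{pf}
By the Krull--Schmidt theorem for bounded below modules of finite type (\cite{Mar2} Chapter 11), $N$ is isomorphic to a sum of summands of the finite modules $H[i]\otimes H[j]$. So we may suppose that $N$ is one of these summands. By \cite{AM} it is free if its homology vanishes with respect to each of $Q_0,Q_1,Q_2$ and $P^1_2$. The first three homologies lie in even dimensions, by Lemma \ref{2.2}. Each therefore has dimension equal to the Euler characteristic of $N$, and all three vanish.

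For $\lambda=0,1$ map $A(2)_*$ to $\F_2[\gamma]/(\gamma^4)$ by $\zeta_1\mapsto0$, $\zeta_2\mapsto\gamma$, $\zeta_3\mapsto\lambda\gamma^2$. The coaction becomes a ring homomorphism $\psi_\lambda:H\to H[\gamma]/(\gamma^4)$ in which the coefficient of $\gamma^2$ is the operator $P^1_2+\lambda Q_2$. The maps $\psi_0,\psi_1$ agree on $P$ and send it into $P[\gamma]/(\gamma^4)$. For $n\geq4$,
\[ \psi_0(\zeta_n)=\zeta_n+\gamma\zeta_{n-2}^4,\qquad
\psi_1(\zeta_n+\zeta_{n-1}^2)=(\zeta_n+\zeta_{n-1}^2)+\gamma\zeta_{n-2}^4. \]
Let $\Phi$ be the $P$-linear automorphism of $H$ which sends a product of distinct $\zeta_n$ to the corresponding product of the $\zeta_n+\zeta_{n-1}^2$. It preserves weight and satisfies $\psi_1\Phi=\Phi\psi_0$. So $\Phi\otimes\Phi$ conjugates $P^1_2$ into $\Theta=P^1_2+Q_2$, and these two operators have the same rank on $H[i]\otimes H[j]$.

On any finite graded module the rank of $\Theta$ is at least that of either of its two homogeneous components. Applying this to $N$ and to a complement, we see that $\Theta$ and $P^1_2$ have the same rank on $N$. Hence, on $N$,
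\[ \operatorname{rank}P^1_2=\operatorname{rank}\Theta\geq\operatorname{rank}Q_2=\tfrac12\dim N, \]
and the $P^1_2$-homology vanishes too.
\end{pf}

\section{The Quaternion Group}

\begin{para}\label{3.1}
We recall some facts about the Morava stabiliser group (\cite{R} Chapter 6 and Appendix A2). Let $\Gamma$ be the $2$-typification of the formal group law of the curve $y^2+y=x^3$. Over $\F_4$ its endomorphism ring is generated by the Witt vectors of $\F_4$ and the Frobenius $S$, with $S^2=-2$ and $S[z]=[z^2]S$. Here $[z]$ is the Teichm\"uller lift. Let $\St$ be the pro-$2$-group of strict automorphisms. Each $h\in\St$ has a unique expansion
\[ h=\sum_{k\geq0}[t_k(h)]S^k,\qquad t_0=1, \]
and the ring of continuous functions $\St\to\F_4$ is
\[ C=\F_4[t_1,t_2,\ldots]/(t_k^4+t_k). \]

Give $t_k$ {\em degree} $2^k-1$ and {\em weight} $2^k$. Write an element of $C$ in terms of monomials with exponents at most $3$. Its degree, or weight, is the largest which occurs, and its {\em leading term} is the part of largest degree. Degree and weight define multiplicative filtrations. The symbol $\gr$ always refers to degree, so $\gr C=\F_4[t_k]/(t_k^4)$. The coproduct and antipode of $C$ come from those of $BP_*BP$. They do not raise degree, and on $\gr C$ the coproduct is $t_k\mapsto\sum t_i\otimes t_{k-i}^{2^i}$. In particular, translations act trivially on $\gr C$.

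Fix $\omega\in\F_4\setminus\F_2$. Conjugation by $[\omega]$ splits $C$ into three eigenspaces, according to the degree of monomials modulo $3$. We call this residue the {\em class} of an eigenvector.

The automorphisms of the curve contain a quaternion group $\cQ\subset\St$ of order $8$, which is normalised by $[\omega]$. If $q^2=-1$ then $(1-q)^2=-2q$, so $t_1(q)\neq0$. Thus $t_1$ identifies
\[ V=\cQ/\{\pm1\} \]
with the additive group of $\F_4$. If $\St'$ is the kernel of $t_1$ then $\St/\cQ=\St'/\{\pm1\}$. Let
\[ R\subset C \]
be the ring of functions on $\St/\cQ$. It is the sum of its parts of class $0$, $1$ and $2$.

Let $E$ be the Lubin--Tate spectrum of $\Gamma$ over $\F_4$ and let $K=E/\mathfrak{m}$ be its residue field. If $K_*X$ is even then $K_0X=\pi_0L_{K(2)}(E\wedge X)/\mathfrak{m}$ (\cite{HS} Proposition 8.4), so $\St$ acts naturally on $K_0X$. Filter $K_0X$ by the images of the $2n$-skeleta of $X$. The first differential of the Atiyah--Hirzebruch spectral sequence is $Q_2$ \cite{Y}. If the $Q_2$-homology of a bounded below spectrum $X$ is even, there are no further differentials and $\gr K_0X$ is naturally this $Q_2$-homology, tensored with $\F_4$. From now on we write $G$ also for $\F_4\otimes G$.
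\end{para}

\begin{proposition}\label{3.2}
There are isomorphisms $K_0(\tmf)\cong R$ and $K_0(\tmf\wedge\tmf)\cong R\otimes R$ under which $\St$ acts by left translation and the skeletal filtration is the filtration by degree. The resulting isomorphism $G\cong\gr R$ is given by the evident inclusion $G\subset\gr C$.
\end{proposition}

\begin{pf}
Apart from the filtration this is well known (compare \cite{BOSS} \S4.5). We use the ring maps $\tmf\to\tmf_1(3)\to E$ and the orientation $BP\to\tmf_1(3)$. In homology $\tmf$ and $BP$ map by the evident inclusions to
\[ H_*(\tmf_1(3))=\F_2[\zeta_1^2,\zeta_2^2,\zeta_3^2,\zeta_4,\ldots] \]
(\cite{LN}, \cite{Mat}), whose $Q_2$-homology is $\F_2[t_k]/(t_k^4)$. The identification of $K_0E$ with the functions on the stabiliser group \cite{DH} gives ring homomorphisms
\[ \F_4[t_1,t_2,\ldots]=K_0(BP)\longrightarrow K_0(\tmf_1(3))\longrightarrow C. \]
They are equivariant for left translation, and the composite sends $t_k$ to $t_k$. The monomials with exponents at most $3$ give a basis of $\gr K_0(\tmf_1(3))$. So the second map is an isomorphism of filtered rings. As $G\to\gr C$ is injective, $K_0(\tmf)$ is identified with a subring $R'\subset C$, with the induced filtration, and $\gr R'=G$.

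The map $\tmf\to E$ is $\cQ$-invariant, so $R'\subset R$. The eight monomials $t_1^it_2^j$ with $i\leq3$, $j\leq1$ generate $\gr C$ over $G$, and hence $C$ over $R'$. But $C$ is free of rank $8$ over $R$, so they are an $R$-basis. Since $1$ is among them, $R'=R$. The statement about $\tmf\wedge\tmf$ follows from the K\"unneth theorem.
\end{pf}

\begin{lemma}\label{3.3}
Fix $q\in\St$ and $n\geq1$. As functions of $h$, and modulo functions of weight at most $3\cdot2^{n-2}$,
\[ t_n(qh)\equiv t_n+t_1(q)t_{n-1}^2,\qquad t_n(hq)\equiv t_n. \]
In particular, translations do not raise weight.
\end{lemma}

\begin{pf}
Consider a finite sum $\sum_\beta[z_\beta](-2)^{e_\beta}$ of Witt vectors and its Teichm\"uller digit at $(-2)^e$. For $e_\beta\leq e$ put $d_\beta=e-e_\beta$ and $Z_\beta=z_\beta^{1/2^{d_\beta}}$. The digit is the value at the $Z_\beta$ of the integral Witt polynomial $\Sigma_e$ defined by
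\[ \sum_{i\leq m}(-2)^i\Sigma_i^{2^{m-i}}=\sum_{e_\beta\leq m}(-2)^{e_\beta}Z_\beta^{2^{m-e_\beta}}\qquad(m\leq e). \]
Each monomial $\prod Z_\beta^{m_\beta}$ of $\Sigma_e$ satisfies $\sum m_\beta2^{-d_\beta}=1$, and the $Z_\beta$ with $d_\beta=0$ occur with coefficient $1$.

Apply this to the terms $[t_i(q)t_j(h)^{2^i}]S^{i+j}$ of $qh$ for which $n-i-j=2d$ is even and non-negative. Since values lie in $\F_4$, the corresponding $Z$ is a constant times $t_j$ or $t_j^2$. Its weight is at most
\[ 2^{j+1}=2^{1-i-d}\cdot2^{n-d}, \]
which is at most $\frac12\cdot2^{n-d}$ when $i+d\geq2$. Three variables remain. Two of them, $t_n$ and $t_1(q)t_{n-1}^2$, have $d=0$ and occur only linearly. The third is $t_{n-2}^2$, with $d=1$. A monomial which contains it once has weight at most $2^{n-1}+2^{n-2}$, and its square is $t_{n-2}$. A monomial which contains none of the three has weight at most $2^{n-1}$.

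The argument for $hq$ is the same, except that $t_1(q)t_{n-1}^2$ is replaced by a multiple of $t_{n-1}$, of weight $2^{n-1}$.
\end{pf}

\begin{para}\label{3.4}
For $g\in V=\F_4$ and $w\in R$ put $(T_gw)(h)=w(qh)$, where $q\in\cQ$ and $t_1(q)=g$. This is an action of $V$ by ring automorphisms, and $(T_gw)(1)=w(1)$. Write
\[ T_g=1+gD_1+g^2D_2+g^3D_3. \]
Each $D_i$ is a linear combination of the $T_g-1$, so it lowers degree. It lowers class by $i$, since conjugation by $[\omega]$ rescales $g$. The identity $T_gT_{g'}=T_{g+g'}$ gives
\[ D_1^2=D_2^2=0,\qquad D_3=D_1D_2=D_2D_1. \]

A basis of $G$ is given by the products of distinct elements of the list
\[ t_2^2,\ t_3,\ t_3^2,\ t_4,\ t_4^2,\ t_5,\ \ldots\,, \]
whose degrees are $6,7,14,15,30,31,\ldots$. Below $30$ the degrees of these products, with multiplicity, are
\begin{equation}\label{deg}
0;\quad6,7;\quad13,14,15;\quad20,21,21,22;\quad27,28,29.
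\end{equation}
A basis element of $G[j]$ has at least $\alpha(j)$ factors, so its degree is at most $8j-\alpha(j)$, which increases with $j$. Since leading terms of elements of $R$ lie in $G$,
\begin{equation}\label{wt}
\text{if $w\in R$ has weight less than $2^{m+3}$ then }\deg w\leq2^{m+3}-8-m.
\end{equation}
\end{para}

\begin{proposition}\label{3.5}
There are elements $x_k,y_k\in R$ for $k\geq0$, with leading terms $t_{k+3}$ and $t_{k+2}^2$ respectively, which have the following properties.

(i) \ Write $\sigma=y_0$, $a=x_0$, $b=y_1$, $\tau=x_1$. Then $\sigma^2=\sigma$, $a^2=b$, $b^2=a$ and
\[ \begin{array}{ll}
T_g\sigma=\sigma,&T_ga=a+g\sigma,\\[3pt]
T_gb=b+g^2\sigma,\qquad&T_g\tau=\tau+gb+g^2a+g^3\sigma.
\end{array} \]

(ii) \ For $k\geq2$ we have $y_k=D_1x_k$ and
\[ \deg D_2x_k\leq\deg x_k-9,\qquad\deg y_k^2\leq\deg(x_ky_k)-9. \]
\end{proposition}

\begin{pf}
By Proposition \ref{3.2} we may choose $\sigma,a,\tau,x_2\in R$ with leading terms $t_2^2,t_3,t_4,t_5$ and of class $0,1,0,1$. We may assume that $\sigma(1)=0$.

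Then $\sigma=t_2^2+ct_2+c't_1^3$ for some constants, and $\sigma$ vanishes on $\cQ$. Evaluation at $-1=1+S^2$ gives $c=1$. Evaluation at an element of order $4$ gives $c'\in\F_2$. So $\sigma$ takes values in $\F_2$. By Lemma \ref{3.3} the elements $T_g\sigma-\sigma$ and $T_ga-a-g\sigma$ have degree less than $6$. They are constant, by (\ref{deg}), and they vanish at $1$. Set $b=a^2$. Then $b^2=a$ and $T_gb=b+g^2\sigma$.

By Lemma \ref{3.3} again, $D_1\tau-b$ and $D_2\tau$ have degree at most $12$, so they lie in the span of $1,\sigma,a$. Their classes are $2$ and $1$. Hence $D_1\tau=b$ and $D_2\tau=\beta a$ for a constant $\beta$. Finally $D_3\tau=D_2b=\sigma$ and $D_3\tau=D_1(\beta a)=\beta\sigma$, so $\beta=1$. This proves (i).

Next take $k=2$. By Lemma \ref{3.3}, $y_2=D_1x_2$ has leading term $t_4^2$ and $D_2x_2$ has degree at most $28$. The latter has class $2$, so by (\ref{deg}) its degree is at most $20\leq31-9$. The element $y_2-\tau^2$ has class $0$ and degree less than $30$. Therefore $y_2=\tau^2+c\,\sigma ab+w$ with $c$ constant and $\deg w\leq21$. Squaring gives $y_2^2=\tau+c^2\sigma ab+w^2$, of degree at most $42\leq61-9$.

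For $k\geq3$ put $n=k+3$. The set
\[ \Omega=\{h\in\St:t_1(h)=0,\ t_2(h)\in\{0,\omega\}\} \]
meets each coset $h\cQ$ exactly once. (Compare the complement to $\cQ$ used by Beaudry \cite{Be}.) For $q\in\cQ$ let $\kappa_q$ be the characteristic function of $\Omega q^{-1}$. It is the product of a cubic in $t_1$ and a quadratic in $t_2$, so its weight is at most $14$. Define $x_k\in R$ by
\[ x_k(h)=\sum_{q\in\cQ}\kappa_q(h)\,t_n(hq). \]
We have $\sum\kappa_q=1$ and $3\cdot2^{n-2}+14<2^n$. Hence, by Lemma \ref{3.3},
\[ T_gx_k\equiv t_n+gt_{n-1}^2 \]
modulo functions of weight less than $2^n$. Such functions have degree at most $2^n-3$, so $x_k$ and $y_k=D_1x_k$ have the stated leading terms. Also $D_2x_k$ has weight less than $2^n$ and $y_k^2$ has weight less than $2^{n+1}$. By (\ref{wt}),
\[ \deg D_2x_k\leq2^n-11,\qquad\deg y_k^2\leq2^{n+1}-12. \]
Since $\deg x_k=2^n-1$ and $\deg(x_ky_k)=2^{n+1}-3$, this proves (ii).
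\end{pf}

\section{The Diagonal}

\begin{para}\label{4.1}
In this section a {\em module} is an $\F_4[V]$-module with a basis whose elements have integer degrees, such that $V$ does not raise degree. Tensor products, and duals of finite-dimensional modules, have the evident degrees. Call a linear map $\theta$ {\em almost equivariant} if it does not raise degree and each $T_g\theta-\theta T_g$ lowers degree by at least $9$. Such maps are closed under sums, composition and tensor products.

Consider the short exact sequence defined by a submodule spanned by basis elements. Call it {\em almost split} if it has an almost equivariant section or, equivalently, an almost equivariant retraction. This property survives tensoring with a module and passing to a retract.

Let $W$ have basis $x,y$, with $\deg x=\deg y+1$, $T_gx=x+gy$ and $T_gy=y$. We suppress overall shifts of degree. Then $W^*\cong W$, and coevaluation and evaluation make $W$ a retract of $W^{\otimes3}$ by homogeneous equivariant maps. Thus $W$ is a retract of every odd tensor power of $W$, and $W\otimes W$ is a retract of every positive even one.

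Let $U\subset R$ be the span of the sixteen square-free monomials in $\sigma,a,b,\tau$. Assign these four elements the {\em levels} $1,1,2,2$, so that a monomial of level $i$ has its leading term in $G[i]$. By Proposition \ref{3.5}(i) the monomials of level at most $i$ span a submodule $U_i$. Put $U[i]=U_i/U_{i-1}$. The same formulae give the following table.
\[ \begin{array}{c|l|l|l}
i&\text{basis of }U[i]&\text{degrees}&U[i]\\\hline
0&1&0&\F_4\\
1&\sigma,\ a&6,7&W\\
2&\sigma a,\ b,\ \tau&13,14,15&\F_4\oplus W\\
3&\sigma b,\ \sigma\tau,\ ab,\ a\tau&20,21,21,22&W\otimes W\\
4&\sigma ab,\ \sigma a\tau,\ b\tau&27,28,29&W\oplus\F_4\\
5&\sigma b\tau,\ ab\tau&35,36&W\\
6&\sigma ab\tau&42&\F_4
\end{array} \]
For $1\leq i\leq4$ put $Y_i=U_{i+1}/U_{i-1}$. We use the same symbol for the extension
\[ 0\longrightarrow U[i]\longrightarrow Y_i\longrightarrow U[i+1]\longrightarrow0. \]

For $k\geq2$ let $\Lambda_k$ be the abstract module with basis $1,y_k,x_k,x_ky_k$, of the same degrees as in $R$. The elements $x_k,y_k$ span a copy $W_k$ of $W$ and the other two are fixed. Let $R^\flat=U\otimes\Lambda_2\otimes\Lambda_3\otimes\cdots$, where almost all factors of each basis element are $1$.
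\end{para}

\begin{lemma}\label{4.2}
Multiplication gives a bijection $R^\flat\to R$ which is almost equivariant and has an almost equivariant inverse.
\end{lemma}

\begin{pf}
The leading terms of the square-free monomials in the $x_k,y_k$ are the basis of $G$ given in \S\ref{3.4}. So the map is bijective and preserves degree. Since $V$ acts by ring automorphisms, it remains to check that each $\Lambda_k\to R$ is almost equivariant. In $R$ we have
\[ T_gx_k=x_k+gy_k+g^2D_2x_k+g^3D_1D_2x_k,\qquad T_gy_k=y_k+g^2D_1D_2x_k. \]
By Proposition \ref{3.5}(ii), $\deg D_2x_k\leq\deg x_k-9$ and hence $\deg D_1D_2x_k\leq\deg y_k-9$. It follows that $T_g(x_ky_k)-x_ky_k-gy_k^2$ has degree at most $\deg(x_ky_k)-9$, and so does $y_k^2$.
\end{pf}

\begin{lemma}\label{4.3}
For $1\leq i\leq4$ and $n\geq0$ the extension $Y_i\otimes W^{\otimes n}$ is not almost split.
\end{lemma}

\begin{pf}
We begin with $n=0$. Proposition \ref{3.5}(i) gives
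\[ T_g(b\tau)=b\tau+g(a+\sigma a)+g^2(ab+\sigma\tau+\sigma). \]
Using also the invariance of $\sigma$, we obtain the following values in $Y_i$.
\[ \begin{array}{c|c|c|c|c|c}
i&z&\deg z&D_2z&\deg D_2z&D_2U[i]\\\hline
1&b&14&\sigma&6&0\\
2&\sigma\tau&21&\sigma a&13&0\\
3&b\tau&29&ab+\sigma\tau&21&\F_4\,\sigma b\\
4&\sigma b\tau&35&\sigma ab&27&0
\end{array} \]
In each case $D_2$ kills the image $\bar z$ of $z$ in $U[i+1]$. An almost equivariant section would send $\bar z$ to an element $z+w$, with $w\in U[i]$, such that $\deg D_2(z+w)\leq\deg z-9$. But the table shows that $D_2(z+w)$ always has degree $\deg z-8$.

Now suppose that $Y_i\otimes W^{\otimes n}$ is almost split. Tensoring with $W$ if $n$ is even, and passing to a retract, we find that $Y_i\otimes W$ is almost split. Hence so is $Y_i\otimes W\otimes W$. Let $Z$ be whichever of $U[i]$ and $U[i+1]$ has odd level. It is $W$ or $W\otimes W$, so $Y_i\otimes Z^*$ is almost split.

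If $Z=U[i+1]$, apply a section to the identity element of $Z\otimes Z^*$, which is invariant and of degree $0$. The result is an element of $Y_i\otimes Z^*=\operatorname{Hom}(Z,Y_i)$ which is an almost equivariant section of $Y_i$. If $Z=U[i]$, follow a retraction $Y_i\otimes Z^*\to Z\otimes Z^*$ by evaluation. The adjoint is an almost equivariant retraction $Y_i\to Z$. Either conclusion contradicts the case $n=0$.
\end{pf}

Call a linear map $\theta:R\to R$ {\em admissible} if it commutes with $V$, does not raise degree, and $\gr\theta:G\to G$ is induced by an $\cE$-module endomorphism of $H$. The admissible maps form a ring. By Proposition \ref{2.3} the diagonal entries $\chi_j$ of $\gr\theta$ are homomorphisms from this ring to $\F_2$.

\begin{theorem}\label{4.4}
If $\theta$ is admissible then $\chi_1(\theta)=\chi_2(\theta)=\chi_3(\theta)=\cdots$.
\end{theorem}

\begin{pf}
Suppose that $\chi_j\neq\chi_{j+1}$ for some $j\geq1$. Replacing $\theta$ by $1+\theta$ if necessary, we may assume that $\chi_j=0$ and $\chi_{j+1}=1$. Write $j=4m+i$ with $m\geq0$ and $1\leq i\leq4$. Let $4m=2^{k_1}+\cdots+2^{k_r}$ be the binary expansion.

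By \S\ref{4.1} the module $W_{k_1}\otimes\cdots\otimes W_{k_r}$ has a homogeneous retract $N=W^{\otimes n}$ with $n\leq2$. Then $U\otimes N$ is a retract of $R^\flat$. Lemma \ref{4.2} gives almost equivariant maps
\[ \iota:U\otimes N\longrightarrow R,\qquad\pi:R\longrightarrow U\otimes N,\qquad\pi\iota=1. \]
On associated graded spaces, $\iota$ sends $U[l]\otimes N$ into $G[4m+l]$. The map $\pi$ sends $G[4m+l]$ into $U[l]\otimes N$ for $0\leq l\leq6$ and kills the other summands of $G$.

Put $\theta'=\pi\theta\iota$. The degrees in consecutive rows of the table in \S\ref{4.1} differ by at least $5$, while those in $N$ differ by at most $2$. So each $U_l\otimes N$ is a stage of the filtration by degree, and is preserved by $\theta'$. On $U[l]\otimes N$ the map $\gr\theta'$ is the scalar $\chi_{4m+l}$.

Thus $\theta'$ induces an almost equivariant endomorphism of $Y_i\otimes N$ which is nilpotent on $U[i]\otimes N$ and unipotent on $U[i+1]\otimes N$. For large $s$ its $2^s$-th power is zero on the former and the identity on the latter. This power defines an almost equivariant section, contrary to Lemma \ref{4.3}.
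\end{pf}

\begin{proposition}\label{4.5}
There is a ring homomorphism $f\mapsto\hat f$ from the self-maps of the spectrum $\tmf\wedge\tmf$ to the admissible maps, such that $\hat f$ is the action of $f$ on the $\St'$-invariants of $K_0(\tmf\wedge\tmf)$. The map $\gr\hat f$ is induced by
\[ H\stackrel{\Delta}{\longrightarrow}H\otimes H\stackrel{f_*}{\longrightarrow}H\otimes H\stackrel{\epsilon\otimes1}{\longrightarrow}H, \]
where $\epsilon$ is the augmentation and $\Delta$ is the algebra map which makes every $\zeta_n$ primitive.
\end{proposition}

\begin{pf}
The maps $\epsilon$ and $\Delta$ are $\cE$-linear, by the formulae of \S\ref{2.1}. Regard $R$ as the ring of functions on the group $\St'/\{\pm1\}$. Then $\St'$ acts by translation and $V$ acts by conjugation. Define
\[ \delta:R\longrightarrow R\otimes R,\qquad(\delta w)(h_1,h_2)=w(h_1^{-1}h_2)\quad(h_1,h_2\in\St'). \]
This is a $V$-equivariant isomorphism onto the $\St'$-invariants. Its inverse is given by setting $h_1=1$, an operation which does not raise degree and induces $\epsilon\otimes1$ on $G\otimes G$.

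Restriction from $\St$ to $\St'$ sets $t_1=0$. This is injective on $G$ and on $G\otimes G$, so degrees and leading terms in $R$ and $R\otimes R$ may be read after restriction. By \S\ref{3.1} the coproduct and antipode do not raise degree, and in $\gr C/(t_1)$ every $t_k$ is primitive, because fourth powers vanish. Hence $\delta$ does not raise degree and $\gr\delta$ is induced by $\Delta$.

By Proposition \ref{3.2}, $f$ induces an $\St$-equivariant endomorphism $f_*$ of $R\otimes R$ which does not raise degree. Its associated graded is the map which $f$ induces on $Q_2$-homology. The equation $\delta\hat f=f_*\delta$ therefore defines a map $\hat f$ with all the stated properties.
\end{pf}

\begin{para}\label{4.6}
{\bf Proof of Theorem \ref{1.1}.}
Write $\chi_j(f)$ for $\chi_j(\hat f)$. Note that $\chi_0(f)$ is the effect of $f$ on $H_0$. We first show that if $X$ is a summand of $\tmf\wedge\tmf$ whose idempotent $e$ satisfies $\chi_0(e)=\chi_1(e)=0$, then $X$ is an Eilenberg--Mac Lane spectrum.

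By Theorem \ref{4.4} every $\chi_j(e)$ vanishes. So $\gr\hat e$ is nilpotent in each degree and $\hat e$ is locally nilpotent. Being idempotent, $\hat e$ is zero. Thus $K_0X$ has no non-zero $\St'$-invariants. But $\St'$ is a pro-$2$-group which acts continuously on this discrete $\F_4$-vector space, so $K_0X=0$. Hence the $Q_2$-homology of $X$ vanishes, and $H_*X$ is $A(2)$-free by Lemma \ref{2.4}. Therefore
\[ H^*(\tmf\wedge X)\cong A\otimes_{A(2)}H^*X \]
is $A$-free and $\tmf\wedge X$ is an Eilenberg--Mac Lane spectrum. As $X$ is a retract of a $\tmf$-module, it is a retract of $\tmf\wedge X$. So $X$ is an Eilenberg--Mac Lane spectrum too.

In a wedge decomposition the projections are orthogonal idempotents. Each of the ring homomorphisms $\chi_0,\chi_1$ is non-zero on at most one of them. This proves the second assertion of the theorem.

For the first, use the multiplication to split off $\tmf$. By Margolis's theorem \cite{Mar1} its fibre has the form $M\vee L$, where $L$ is an Eilenberg--Mac Lane spectrum and $H^*M$ has no free summand. We have $M\neq0$, since $K_0M\neq0$. Suppose that $M=X\vee X'$. Then $\chi_0$ vanishes on both projections and $\chi_1$ vanishes on at least one. The corresponding summand is an Eilenberg--Mac Lane spectrum, and is therefore trivial. $\Box$
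\end{para}

\section{Applications}

\begin{para}\label{5.1}
The fibre $M\vee L$ of the multiplication is equivalent to $\tmf\wedge(\tmf/S^0)$, the first stage of the $\tmf$-resolution. It is $7$-connected, with $H_8=\F_2$ and $H_9=0$. So its bottom class does not lie in $L$, and $H_8M=\F_2$.
\end{para}

\begin{theorem}\label{5.2}
(i) \ The spectrum $M$ is atomic: a self-map which is non-zero on $H_8M$ is an equivalence.

(ii) \ For $n\geq2$ the spectrum $\tmf^{\wedge n}$ is not equivalent to a wedge of finite $\tmf$-modules, even after adding Eilenberg--Mac Lane summands.

(iii) \ Let $f$ be a left $\tmf$-module endomorphism of $\tmf\wedge\tmf$, and let $f_\flat$ be the endomorphism of $H_*(\tmf;\Z_2)$ obtained by applying $H\Z_2\wedge_{\tmf}-$. For every $d>0$ the characteristic polynomial of $f_\flat$ on $H_d(\tmf;\Z_2)/\mathrm{Torsion}$ is congruent modulo $2$ to a power of $T-\chi_1(f)$.
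\end{theorem}

\begin{pf}
Part (i) follows from indecomposability by the argument of Adams and Kuhn \cite{AK}. The monoid $[M,M]$ is profinite, so the closure of the set of positive powers of a self-map $f$ contains an idempotent. If $f$ is non-zero on $H_8$ then so is this idempotent, which must be the identity. Hence on each $H_dM$ some power of $f$ is the identity, and $f$ is an equivalence.

For (ii), note that $M$ is a retract of $\tmf^{\wedge n}$. If $M$ is a retract of a wedge $\bigvee X_i$, then one of the composites $M\to X_i\to M$ is non-zero on $H_8$. By (i), $M$ is a retract of that $X_i$. Now $\pi_*\tmf$ is rationally polynomial on two generators and $\pi_*(\tmf\wedge\tmf)$ on four. So the rank of $\pi_{4d}M$ grows like $d^3$, whereas for a finite $\tmf$-module it is $O(d)$ and for an Eilenberg--Mac Lane spectrum it is zero.

For (iii), the natural map from $H_*(\tmf\wedge\tmf)$ to $\pi_*(H\F_2\wedge_{\tmf}(\tmf\wedge\tmf))=H$ is $\epsilon\otimes1$. Modulo $2$ we therefore have
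\[ (\epsilon\otimes1)f_*\Delta=f_\flat(\epsilon\otimes1)\Delta=f_\flat. \]
The $Q_0$-homology of $H$ is even, so the Bockstein spectral sequence identifies it with $(H_*(\tmf;\Z_2)/\mathrm{Torsion})\otimes\F_2$. By Proposition \ref{2.3}, $f_\flat$ acts on it by a triangular matrix with the same diagonal entries $\chi_j(f)$ as on $G$. In positive dimensions only $j\geq1$ occurs, and Theorem \ref{4.4} applies.
\end{pf}

\begin{remark}\label{5.3}
Theorem \ref{5.2}(iii) measures the difference from the setting of \cite{Sn} and \cite{BS}. A $bu$-module endomorphism of $bu\wedge bo$ may have any sequence of $2$-adic integers on its diagonal, and the diagonal idempotents are the projections of Mahowald's splitting. For $\tmf\wedge\tmf$ the triangular shape survives modulo $2$. Indeed, Proposition \ref{2.3} derives it from the function $2n-\alpha(n)$ which governs the homotopy of $bu\wedge bo$ in \cite{BS}. But only two diagonal entries remain free.

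The extension $Y_1$ links the pieces with $j=1,2$, in agreement with \cite{MR} and \cite{DM}. The extensions $Y_2$ and $Y_3$ link those with $j=2,3,4$, which are the pieces used in the connective form of $TMF_0(5)$ in \cite{BOSS}. The tensor powers of $W$ in \S4 correspond to the tensor powers of $bo_1$ in the $v_2$-local algebraic splitting of Behrens, Bhattacharya and Culver \cite{BBC}. Lemma \ref{4.3} carries the four extensions to every $j$, and Proposition \ref{2.3} prevents any regrouping of the pieces from avoiding them.
\end{remark}

\end{document}
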